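\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\IntQ}{\operatorname{Int}_{\Q}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\uE}{\underline{E}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oQp}{\overline{\Q_p}}
\newcommand{\oFp}{\overline{\F_p}}

\title[Integrally closed Noetherian domains: a short proof]{A short proof of the classification of integrally closed Noetherian domains between $\Z[X]$ and $\Q[X]$}
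\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Peruginelli identified the integrally closed Noetherian domains between $\Z[X]$ and $\Q[X]$ with the rings of polynomials that are integer-valued on suitable finite unions of balls of $\C_p$. They also computed the class groups of these rings and determined the Dedekind domains and the UFDs among them. We prove these results from textbook facts alone. Two constructions replace the theories of pseudo-monotone sequences and of polynomial closure. The first embeds in $\C_p$ the completion of a residually algebraic discrete valuation of $\Q(X)$. The second is an explicit polynomial that separates a point from the Galois orbit of a finite union of balls.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An integrally closed Noetherian domain between $\Z[X]$ and $\Q[X]$ is obtained from $\Q[X]$ by imposing, at each prime $p$, finitely many inequalities $w(f)\geq0$, where $w$ is a discrete valuation. Chang and Peruginelli \cite{CP} showed that each inequality expresses integrality on a $p$-adic ball, and deduced a classification of these domains. In this paper we give a short proof of their classification. The statements are theirs, and our contribution is the proof.

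\subsection*{Main results}

Let $p$ be a prime. We write $\C_p$ for the completion of $\oQp$, $v_p$ for its valuation, normalized by $v_p(p)=1$, and $\OO_p$ for its valuation ring. The group $G_p=\Gal(\oQp/\Q_p)$ acts on $\C_p$. For $\alpha\in\C_p$, let $e(\alpha)\leq\infty$ be the index of $\Z$ in $\Gamma_\alpha=v_p(\Q_p(\alpha)^\times)$. We call $\alpha$ \emph{unramified} if $e(\alpha)=1$.

By a \emph{ball} we mean a set
$$B=\bar B_p(\alpha,\delta)=\{x\in\C_p\mid v_p(x-\alpha)\geq\delta\},\qquad \alpha\in\OO_p,\quad\delta\in\Q_{\geq0}\cup\{\infty\}.$$
As in \cite{CP}, $\delta$ is called the \emph{radius}, so points are balls of positive (infinite) radius. The ball is \emph{admissible} if $e(\alpha)<\infty$ and, in case $\delta=\infty$, $\alpha$ is transcendental over $\Q$. The formula
$$w_B(f)=\min_{x\in B}v_p(f(x))$$
then defines a discrete valuation of $\Q(X)$ (\S\ref{sub:balls}), denoted by $v_{p,\alpha,\delta}$ in \cite{CP}. If $\delta<\infty$ and $\alpha$ has least degree over $\Q_p$ among the elements of $B\cap\oQp$, then $(\alpha,\delta)$ is a \emph{minimal pair}.

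A set $E_p=B_1\cup\dots\cup B_m$, with $m\geq0$, is \emph{admissible} if the $B_j$ are admissible balls and $B_i\not\subseteq\sigma B_j$ whenever $i\neq j$ and $\sigma\in G_p$. For a family $\uE=(E_p)_p$ we put
$$\IntQ(E_p,\OO_p)=\{f\in\Q[X]\mid f(E_p)\subseteq\OO_p\},\qquad \IntQ(\uE,\OO)=\bigcap_p\IntQ(E_p,\OO_p).$$

\begin{ThmIntro}[{\cite[Theorem A]{CP}}]\label{thmA}
The integrally closed Noetherian domains between $\Z_{(p)}[X]$ and $\Q[X]$ are the rings $R=\IntQ(E_p,\OO_p)$ with $E_p$ admissible. The ring $R$ determines the balls $B_j=\bar B_p(\alpha_j,\delta_j)$, $1\leq j\leq m$, of $E_p$, up to order and up to replacing each by a $G_p$-conjugate. Moreover:
\begin{enumerate}
\item[\upshape(a)] $R$ is Dedekind if and only if every $\delta_j$ is infinite, that is, $E_p$ is finite.
\item[\upshape(b)] For $m\geq1$ we have $\Cl(R)\cong\Z/d\Z\oplus\Z^{m-1}$, where $d=\gcd(e_1,\dots,e_m)$ and $e_j$ is the ramification index of $w_{B_j}$ over $\Z_{(p)}$. If $\delta_j=\infty$, then $e_j=e(\alpha_j)$. If $\delta_j<\infty$ and $(\alpha_j,\delta_j)$ is a minimal pair, then $e_j=e(\alpha_j)n_j$, where $n_j$ is the order modulo $\Gamma_{\alpha_j}$ of
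$$\gamma_j=\sum_{b\in G_p\alpha_j}\min\{\delta_j,v_p(\alpha_j-b)\}.$$
\item[\upshape(c)] For $m\geq1$, $R$ is a UFD if and only if $m=1$, $\delta_1\in\Z_{\geq0}\cup\{\infty\}$, and $B_1$ has an unramified center which, if $\delta_1<\infty$, forms a minimal pair with $\delta_1$.
\end{enumerate}
\end{ThmIntro}

The case $m=0$ is that of the principal ideal domain $\Q[X]$.

\begin{ThmIntro}[{\cite[Theorem B]{CP}}]\label{thmB}
Every integrally closed Noetherian domain between $\Z[X]$ and $\Q[X]$ has the form $R=\IntQ(\uE,\OO)$ with all $E_p$ admissible. A ring of this form is an integrally closed Noetherian domain if and only if
\begin{enumerate}
\item[$(\ast)$] given $0\neq g\in\Z[X]$, for all but finitely many $p$ we have $v_p(g(x))=0$ at every point $x$ of every ball of $E_p$ of positive radius.
\end{enumerate}
When this holds, $\Cl(R)\cong\bigoplus_{E_p\neq\emptyset}(\Z/d_p\Z\oplus\Z^{m_p-1})$, where $m_p$ and $d_p$ are the integers $m$ and $d$ attached to $E_p$ in Theorem \ref{thmA}.
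\end{ThmIntro}

\subsection*{Context and previous work}

\emph{Polynomial overrings of $\Z$.} Loper and Tartarone \cite{LT} studied the integrally closed rings between $\Z[X]$ and $\Q[X]$ through MacLane's valuations. Chang \cite{Chang} computed class groups of such rings, and Peruginelli \cite{PerStacked} classified the Dedekind ones. We know of no proof of Theorems \ref{thmA} and \ref{thmB} other than that of \cite{CP}; the recent paper \cite{AP} quotes the classification from there. Two things have to be shown: that every relevant valuation comes from a ball, and that no ball of an admissible set is redundant.

\emph{Valuations and balls.} For residually transcendental valuations the first statement is classical \cite{AlePop,APZ}; see also R\"uth's diskoids \cite{Ruth}. We include the usual argument. For residually algebraic valuations, \cite{CP} relies on the stacked pseudo-convergent sequences of \cite{PerStacked}. A later treatment, for any perfect residue field, proves that a sequence of minimal pairs converges by bounding the ramification in a compositum \cite{CP2}. We use no sequences. Instead, we embed the completion in $\C_p$ by the standard structure theory of complete discretely valued fields \cite[Chapter II, \S5]{Serre}. The case of a finite residue field goes back to \cite{PerTransc}.

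\emph{Polynomial closure.} The second statement is obtained in \cite{CP} by passing from $\Q$ to $\Q_p$, $\oQp$ and $\C_p$, computing an integral closure on the way, and applying Chabert's results on polynomial closure and pseudo-stationary sequences \cite{Chabert}. We replace all of this by the single product \eqref{eq:product}, which is already defined over $\Q_p$ and treats points and balls alike. Cutting out unions of balls by polynomials, and taking powers to make residues equal to $1$, are familiar devices in capacity theory \cite{Rumely}.

\emph{Noetherianity, class groups and ramification.} For these we reprove known results in the cases needed. Lemma \ref{lem:krull}(1) is a case of Heinzer's theorem \cite{Heinzer}, obtained by Nishimura's method \cite{Nishimura}. Lemma \ref{lem:krull}(2) is in \cite{Chang} and follows Nagata's localization argument. Proposition \ref{prop:ram}(2) is part of \cite[Theorem 2.1]{APZ}, and its proof uses division by a key polynomial in the manner of MacLane \cite{MacLane}.

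\subsection*{Outline of the paper}

Section \ref{sec:prelim} collects elementary facts on Krull domains and on balls. Section \ref{sec:dvr} contains the two constructions, Propositions \ref{prop:exist} and \ref{prop:sep}, and the computation of ramification indices. Theorem \ref{thmA} is proved in Section \ref{sec:local}, and Theorem \ref{thmB} is deduced from it in Section \ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Krull domains}\label{sub:krull}

A domain $R$ is \emph{Krull} if it is the intersection of a family of DVRs of its quotient field that has \emph{finite character}: each nonzero element is a unit in all but finitely many members. Such a family is a \emph{defining family}. We use the following standard results.
\begin{enumerate}
\item[(K1)] Krull domains are integrally closed, and integrally closed Noetherian domains are Krull. If $R$ is Krull, the rings $R_P$ with $\operatorname{ht}P=1$ form a defining family that is contained in every other one \cite[Theorems 12.3 and 12.4]{Mat}.
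\item[(K2)] A Krull domain $R$ is a UFD if and only if $\Cl(R)=0$ \cite[Proposition 6.1]{Fossum}. Here $\Cl(R)$ is the free abelian group on the height-one primes modulo the principal divisors.
\item[(K3)] (Mori--Nishimura) A Krull domain $R$ is Noetherian if $R/P$ is Noetherian for every height-one prime $P$ \cite[Theorem 12.7]{Mat}.
\item[(K4)] (Krull--Akizuki) A ring lying between a one-dimensional Noetherian domain and a finite extension of its quotient field is Noetherian \cite[Theorem 11.7]{Mat}.
\end{enumerate}

Let $\Z[X]\subseteq R\subseteq\Q[X]$. Inverting the nonzero integers in $R$ gives $\Q[X]$. Hence the nonzero primes of $R$ that contain no prime number are the ideals $P_q=q\Q[X]\cap R$, with $q\in\Q[X]$ monic and irreducible. They have height one, and $R_{P_q}=\Q[X]_{(q)}$.

If $R$ is Krull, each prime number $p$ lies in finitely many height-one primes $P$. We normalize the valuations of the corresponding rings $R_P$ by $w(p)=1$, and call them the \emph{essential valuations of $R$ over $p$}. Such a valuation extends the $p$-adic valuation of $\Q$ and has value group $\frac1e\Z$, where $e$ is its ramification index.

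\begin{Lem}\label{lem:krull}
Let $R$ be a Krull domain between $\Z[X]$ and $\Q[X]$.
\begin{enumerate}
\item[\upshape(1)] $R$ is Noetherian.
\item[\upshape(2)] If the essential valuations of $R$ over $p$ have ramification indices $e_{p,1},\dots,e_{p,m_p}$, with greatest common divisor $d_p$, then $\Cl(R)\cong\bigoplus_{m_p\geq1}(\Z/d_p\Z\oplus\Z^{m_p-1})$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We apply (K3). The ring $R/P_q$ lies between $\Z$ and a number field, so it is Noetherian by (K4). Let $P$ be a height-one prime containing $p$. If $R/P$ is algebraic over $\F_p$, it is a field. Otherwise some $f\in R$ has transcendental residue $t$. Then $g(f)$ is a unit of $R_P$ for every primitive $g\in\Z[T]$, so $R_P\cap\Q(f)$ has residue field $\F_p(t)$. As $\Q(X)/\Q(f)$ is finite, the residue field of $R_P$ is finite over $\F_p(t)$. Since $\F_p[t]\subseteq R/P$, (K4) applies again.

(2) Let $P_{p,j}$ be the height-one primes containing $p$. The divisor of $q$ is $P_q$ plus a combination of the $P_{p,j}$, so the latter generate $\Cl(R)$. The divisor of $\phi\in\Q(X)^\times$ involves no $P_q$ exactly when $\phi\in\Q^\times$. The relations are therefore generated by the divisors $\sum_je_{p,j}P_{p,j}$ of the prime numbers. Finally, $(e_{p,j})_j$ is $d_p$ times a member of a basis of $\Z^{m_p}$.
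\end{proof}

\subsection{Balls and their valuations}\label{sub:balls}

From here to the end of Section \ref{sec:local}, $p$ is fixed and $v=v_p$. We freely use the basic theory of valued fields \cite[Chapter II]{Neu}: Hensel's lemma, the conjugacy of the extensions of a valuation to a Galois extension, and the uniqueness of the extension from a complete field to an algebraic extension. The field $\C_p$ is algebraically closed, with value group $\Q$ and residue field $\oFp$, and the subfield $\oQ$ of algebraic numbers is dense in it. The group $G_p$ acts by isometries and has compact orbits.

Every point of a ball is a center, and two balls that meet are nested. A ball of finite radius has a center in $\oQ$, so it is admissible.

\begin{Lem}\label{lem:ball}
Let $B=\bar B_p(\alpha,\delta)$ and $0\neq f=\sum_ia_i(X-\alpha)^i\in\C_p[X]$.
\begin{enumerate}
\item[\upshape(1)] The minimum $w_B(f)$ is attained. If $\delta<\infty$, it equals $\min_i\{v(a_i)+i\delta\}$.
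\item[\upshape(2)] If $f$ has no root in $B$, then $f(x)/f(\alpha)$ has residue $1$ for every $x\in B$. In particular, $w_B(f)=v(f(\alpha))$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both claims are trivial for $\delta=\infty$. For (1), substitute $X=\alpha+cT$ with $v(c)=\delta$, and scale $f$ so that the least value of its coefficients in $T$ is $0$. Its reduction is a nonzero polynomial, which does not vanish identically on $\oFp$. For (2), $f(x)/f(\alpha)$ is the product of the factors $1+\frac{x-\alpha}{\alpha-b}$ over the roots $b$ of $f$, and $v(x-\alpha)\geq\delta>v(\alpha-b)$.
\end{proof}

By (1) and Gauss's lemma, $w_B(fg)=w_B(f)+w_B(g)$ on $\C_p[X]$. Clearly $w_B(f+g)\geq\min\{w_B(f),w_B(g)\}$ and $w_B(X-b)=\min\{\delta,v(\alpha-b)\}$. On $\Q_p[X]$ we have $w_{\sigma B}=w_B$ for all $\sigma\in G_p$.

If $B$ is admissible, the values of $w_B$ on nonzero elements of $\Q[X]$ lie in the cyclic group $\Gamma_\alpha$ (if $\delta=\infty$) or $\Gamma_\alpha+\Z\delta$ (if $\delta<\infty$). Thus $w_B$ defines a discrete valuation of $\Q(X)$. Its valuation ring $W_B$ satisfies $W_B\cap\Q[X]=\IntQ(B,\OO_p)$.

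\section{The DVRs of $\Q(X)$ over $\Z_{(p)}$}\label{sec:dvr}

\subsection{From valuations to balls}

\begin{Prop}\label{prop:exist}
Let $w$ be a valuation of $\Q(X)$ with value group $\frac1e\Z$ that extends the $p$-adic valuation of $\Q$ and satisfies $w(X)\geq0$. Then $w=w_B$ for an admissible ball $B$.
\end{Prop}

\begin{proof}
Let $k$ be the residue field of $w$.

\emph{Case 1: $k$ is algebraic over $\F_p$.} Let $L\supseteq\Q_p$ be the completion of $\Q(X)$, with uniformizer $\pi$. Let $M$ be the algebraic closure of $\Q_p$ in $L$, and $F$ the topological closure of $M$ in $L$. By Hensel's lemma, every element of $k^\times$ lifts to a root of unity of $L$, so $M$ contains a set of representatives of $k$. By successive approximation, every element of the valuation ring of $L$ has the form
$$\sum_{i=0}^{e-1}\Bigl(\sum_{j\geq0}\zeta_{ij}p^j\Bigr)\pi^i$$
with the $\zeta_{ij}$ in this set. The inner sums lie in $F$, so $[L:F]\leq e$.

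Choose a $\Q_p$-embedding $M\to\oQp$. It preserves valuations, because $\Q_p$ is complete, and so it extends by continuity to $F\to\C_p$. As $L/F$ is finite and $\C_p$ is algebraically closed, it extends further to $L\to\C_p$. This map preserves valuations, because $F$ is complete. The image $\alpha$ of $X$ lies in $\OO_p$, is transcendental over $\Q$, and has $\Gamma_\alpha\subseteq\frac1e\Z$. We take $B=\{\alpha\}$.

\emph{Case 2: some unit $\phi$ of $w$ has transcendental residue.} Extend $w$ to $\oQ(X)$. After composing with an element of $\Gal(\oQ/\Q)$, we may assume that $w=v$ on $\oQ$. The value group is now $\Q=v(\oQ^\times)$. We can therefore write $\phi$ as a constant of value $0$ times a product of factors $T^{\pm1}$, where $T=(X-\alpha)/c$ with $\alpha,c\in\oQ$ and $w(T)=0$. One of these $T$ has transcendental residue over $\oFp$. For this $T$ we get $w(\sum_ib_iT^i)=\min_iv(b_i)$ for all $b_i\in\oQ$. In particular $\min\{v(\alpha),v(c)\}=w(X)\geq0$, and Lemma \ref{lem:ball}(1) gives $w=w_B$ for $B=\bar B_p(\alpha,v(c))$.
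\end{proof}

\subsection{A separating polynomial}

\begin{Prop}\label{prop:sep}
Let $E=B_1\cup\dots\cup B_m$ be a finite union of balls, and let $x\in\OO_p\setminus G_pE$. Then some $f\in\Q[X]$ satisfies $f(E)\subseteq\OO_p$ and $f(x)\notin\OO_p$.
\end{Prop}

\begin{proof}
For $m=0$ take $f=1/p$. Let $m\geq1$. We first find a polynomial that is smaller at $x$ than on $E$, and then turn it into one that is larger.

The compact set $G_px$ is disjoint from the closed set $E$, so $x$ has positive distance from $G_pE$. Choose $a\in\oQp$ with $v(x-a)>v(x-y)$ for all $y\in G_pE$, and let $q$ be its minimal polynomial over $\Q_p$. We claim that
\begin{equation}\label{eq:small}
v(q(x))>v(q(y))\qquad\text{for all }y\in G_pE.
\end{equation}
Conjugating $y$ does not change $v(q(y))$, so we may assume that $a$ is a root of $q$ nearest to $y$. Every root $b$ then satisfies $v(y-b)\leq v(y-a)=v(x-y)<\infty$, whence $v(x-b)\geq v(y-b)$. This last inequality is strict for $b=a$. Summing over $b$ proves \eqref{eq:small}. In particular, $q$ has no root in $E$.

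Let $\alpha_j$ be a center of $B_j$, and write $w_j=w_{B_j}$. Since the value group is $\Q$ and $\oFp^{\,\times}$ is a torsion group, there is an $N\geq1$ such that, for all $j$, the number $k_j=Nv(q(\alpha_j))$ is an integer and $q(\alpha_j)^N/p^{k_j}$ has residue $1$. Number the balls so that $k_1\geq\dots\geq k_m$, and put
\begin{equation}\label{eq:product}
f_j=1-\frac{q^N}{p^{k_j}},\qquad h=f_1^{\,n}f_2^{\,n^2}\cdots f_m^{\,n^m}\in\Q_p[X].
\end{equation}
By \eqref{eq:small}, each $f_j(x)$ is a unit, so $v(h(x))=0$. By Lemma \ref{lem:ball}(2), $w_i(f_i)>0$ and $w_i(q^N)=k_i$. The latter gives $w_i(f_j)\geq0$ for $j>i$. Hence, for every $i$,
$$w_i(h)\geq n^iw_i(f_i)+\sum_{j<i}n^jw_i(f_j)\longrightarrow\infty\qquad(n\to\infty).$$
For large $n$, the polynomial $h/p$ thus maps $E$ into $\OO_p$ and has value $-1$ at $x$. Any $f\in\Q[X]$ with $f-h/p\in\Z_p[X]$ has the same two properties.
\end{proof}

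\begin{Ex}
Let $p=2$, $E=\bar B_2(2,2)\cup\bar B_2(1,1)$ and $x=0$. We may take $q=X$ and $N=1$, so that $k_1=1$ and $k_2=0$. Then $w_1(h)=n$ and $w_2(h)=n^2-n$, and $n=2$ gives $f=\frac12(1-X/2)^2(1-X)^4$.
\end{Ex}

\begin{Cor}\label{cor:unique}
Two admissible balls define the same valuation of $\Q(X)$ if and only if they are $G_p$-conjugate.
\end{Cor}

\begin{proof}
Conjugate balls define the same valuation by \S\ref{sub:balls}. Conversely, let $w_B=w_{B'}$ on $\Q(X)$. Proposition \ref{prop:sep}, with $E=B'$, gives $B\subseteq G_pB'$. After conjugating $B'$ the two balls meet, so they have a common center $\alpha$. Suppose their radii differ, say $\delta>\delta'$. Choose $a\in\oQ$ with $v(\alpha-a)>\delta'$, and let $q$ be its minimal polynomial over $\Q$. Then $w_B(X-b)\geq w_{B'}(X-b)$ for every root $b$ of $q$, strictly for $b=a$. So $w_B(q)>w_{B'}(q)$, a contradiction.
\end{proof}

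\subsection{Ramification}

\begin{Prop}\label{prop:ram}
Let $B=\bar B_p(\alpha,\delta)$ be admissible, and let $\Gamma=w_B(\Q(X)^\times)$. If $\delta<\infty$, choose $\alpha$ so that $(\alpha,\delta)$ is a minimal pair.
\begin{enumerate}
\item[\upshape(1)] If $\delta=\infty$, then $\Gamma=\Gamma_\alpha$.
\item[\upshape(2)] If $\delta<\infty$, then $\Gamma=\Gamma_\alpha+\Z\gamma$, where $\gamma=\sum_{b\in G_p\alpha}\min\{\delta,v(\alpha-b)\}$.
\item[\upshape(3)] $\Gamma=\Z$ if and only if $\alpha$ is unramified and $\delta\in\Z\cup\{\infty\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Adding an element of $p^n\Z_p[X]$ to $f\in\Q_p[X]$ does not change $w_B(f)$ if $n>w_B(f)$. Hence $\Gamma$ is generated by the finite values of $w_B$ on $\Q_p[X]$. This proves (1).

(2) Let $q$ be the minimal polynomial of $\alpha$ over $\Q_p$, so that $w_B(q)=\gamma$. By minimality, a nonzero $g\in\Q_p[X]$ with $\deg g<\deg q$ has no root in $B$. So $w_B(g)=v(g(\alpha))$ by Lemma \ref{lem:ball}(2), and these values make up $\Gamma_\alpha$. Given $f\in\Q_p[X]$, write $f=qh+g$ with $\deg g<\deg q$. Then $w_B(f)\leq v(f(\alpha))=v(g(\alpha))=w_B(g)$, which forces
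$$w_B(f)=\min\{w_B(g),\gamma+w_B(h)\}.$$
Induction on $\deg f$ gives (2).

(3) By (1) we may assume $\delta<\infty$. Sufficiency follows from Lemma \ref{lem:ball}(1). Conversely, let $\Gamma=\Z$. By (2), $\gamma\in\Z$ and $F=\Q_p(\alpha)$ is unramified, hence Galois, over $\Q_p$. Write $\alpha=\sum_{i\geq0}\zeta_ip^i$, where each $\zeta_i\in F$ is zero or a root of unity of order prime to $p$. The truncation $\beta=\sum_{i<\delta}\zeta_ip^i$ lies in $B\cap F$, so it generates $F$ by minimality.

Suppose that $\sigma\in\Gal(F/\Q_p)$ and $\sigma\alpha\in B$. Distinct digits have distinct residues, so $\sigma\zeta_i=\zeta_i$ for $i<\delta$. Thus $\sigma\beta=\beta$ and $\sigma=1$. It follows that the term $b=\alpha$ of $\gamma$ is $\delta$, and that every other term is $v(\alpha-b)\in\Z$. Hence $\delta\in\Z$.
\end{proof}

\section{Krull domains between $\Z_{(p)}[X]$ and $\Q[X]$}\label{sec:local}

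\begin{Prop}\label{prop:essential}
Let $E_p=B_1\cup\dots\cup B_m$ be admissible. Then $R=\IntQ(E_p,\OO_p)$ is a Krull domain, and $w_{B_1},\dots,w_{B_m}$ are its essential valuations over $p$, without repetition.
\end{Prop}

\begin{proof}
The rings $\Q[X]_{(q)}$ and $W_{B_1},\dots,W_{B_m}$ form a defining family of $R$. By (K1), every essential valuation over $p$ is one of the $w_{B_j}$. Fix $j$ and $x\in B_j$. Since balls that meet are nested, admissibility shows that $x\notin G_pB_i$ for $i\neq j$. Proposition \ref{prop:sep} gives an $f\in\Q[X]$ that lies in $W_{B_i}$ for all $i\neq j$ but not in $W_{B_j}$. So $W_{B_j}$ differs from the other members and cannot be omitted from the family. By (K1), it is essential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $R$ be an integrally closed Noetherian domain between $\Z_{(p)}[X]$ and $\Q[X]$. Let $w_1,\dots,w_m$ be its essential valuations over $p$, and put $P_j=\{f\in R\mid w_j(f)>0\}$. By Proposition \ref{prop:exist}, $w_j=w_{B_j}$ for an admissible ball $B_j$. By (K1), $R=\IntQ(E_p,\OO_p)$ with $E_p=\bigcup_jB_j$. If $B_i\subseteq\sigma B_j$, then $w_i\geq w_j$ on $\Q[X]$, so $P_j\subseteq P_i$. Both primes have height one, so $i=j$. Thus $E_p$ is admissible.

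Conversely, every admissible set defines an integrally closed Noetherian domain, by Proposition \ref{prop:essential} and Lemma \ref{lem:krull}(1). The ring determines its essential valuations, so uniqueness follows from Proposition \ref{prop:essential} and Corollary \ref{cor:unique}.

(a) Suppose all $\delta_j$ are infinite. Evaluation at $\alpha_j$ embeds $R/P_j$ in $\oFp$, so $P_j$ is maximal. A prime containing $p$ contains $\prod_jP_j^{e_j}\subseteq pR$, and hence is one of the $P_j$. The other nonzero primes are the $P_q$. Therefore $\dim R=1$ and $R$ is Dedekind. If instead some $\delta_j$ is finite, choose $a\in B_j\cap\oQ$. Then
$$0\subsetneq\{f\in R\mid f(a)=0\}\subsetneq\{f\in R\mid v(f(a))>0\}$$
is a chain of primes, and $R$ is not Dedekind.

(b) Apply Lemma \ref{lem:krull}(2) and Proposition \ref{prop:ram}(1), (2).

(c) By (b) and (K2), $R$ is a UFD if and only if $m=1$ and $e_1=1$. Now apply Proposition \ref{prop:ram}(3).
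\end{proof}

\section{Krull domains between $\Z[X]$ and $\Q[X]$}\label{sec:global}

For a ring $R$ between $\Z[X]$ and $\Q[X]$, put $R_{(p)}=(\Z\setminus p\Z)^{-1}R$, so that $R=\bigcap_pR_{(p)}$.

\begin{proof}[Proof of Theorem \ref{thmB}]
If $R$ is integrally closed and Noetherian, so is each $R_{(p)}$. The first assertion therefore follows from Theorem \ref{thmA}.

Now let $R=\IntQ(\uE,\OO)$ with all $E_p$ admissible. If $f\in\IntQ(E_p,\OO_p)$, there is an integer $n$ prime to $p$ with $nf\in\Z[1/p][X]$, and then $nf\in R$. Hence $R_{(p)}=\IntQ(E_p,\OO_p)$. By Proposition \ref{prop:essential} and \S\ref{sub:krull}, the localizations of $R$ at its height-one primes are exactly the rings $\Q[X]_{(q)}$ and $W_B$, where $B$ runs over the balls of all the $E_p$. Their intersection is $R$. By (K1), $R$ is Krull if and only if this family has finite character. Equivalently, each nonzero $g\in\Z[X]$ must satisfy $w_B(g)=0$ for all but finitely many $B$.

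Fix $g$, and let $B$ be a ball of $E_p$, where $p$ is not one of the finitely many primes dividing all the coefficients of $g$. If $B$ has radius $0$, then $B=\OO_p$ and $w_B(g)=0$ by Lemma \ref{lem:ball}(1). If $B$ has positive radius, all its points have the same residue, and so do their images under $g$. In that case $w_B(g)=0$ if and only if $v_p(g(x))=0$ for every $x\in B$. Since each $E_p$ has finitely many balls, finite character is equivalent to $(\ast)$.

By (K1) and Lemma \ref{lem:krull}(1), $R$ is Krull if and only if it is integrally closed and Noetherian. The class group is given by Lemma \ref{lem:krull}(2).
\end{proof}

\end{document}
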